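\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\RGL}{\R GL}
\newcommand{\RAut}{\R Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\title{Stiefel--Whitney classes of the index of\\ real Cauchy--Riemann operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}

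Let $N$ be a complex vector bundle with a real structure over a real curve, with or without real points. The sign by which an automorphism of $N$ acts on the orientations of the determinant bundle, computed by Cr\'etois, is given by the first Stiefel--Whitney class of an index bundle. We determine all the Stiefel--Whitney classes of this index bundle. The proof combines an explicit formula in rank one with a splitting principle, which also holds when the curve varies. We deduce Riemann--Roch formulas modulo $2$. For a fixed curve, we show that they give all that the equivariant Chern classes of a family can tell about these classes. As an application, we compute the total Stiefel--Whitney class of the moduli spaces of stable real bundles of coprime rank and degree on a curve with real points.

\medskip
\textsc{AMS classification}: 14H60, 14P25, 53D45, 58J20.

\textsc{Keywords}: real curves, Cauchy--Riemann operators, index bundle, Stiefel--Whitney classes, moduli spaces.

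\tableofcontents

\section*{Introduction}

Throughout, $(\Sigma,c_\Sigma)$ is a real curve: a closed connected oriented surface of genus $g$ with an orientation-reversing involution. The fixed set $\R\Sigma$ consists of $k\geq0$ circles. A \emph{real bundle} is a complex vector bundle $N$ with an antilinear involution covering $c_\Sigma$. We write $r$ for its rank, $d$ for its degree and $\R N\to\R\Sigma$ for its fixed part. Ordinary vector bundles over $\R$ will be called $\R$-bundles. Let $\RAut(N)$ be the group of automorphisms of $N$ covering orientation-preserving diffeomorphisms, and $\RGL(N)$ the subgroup covering the identity. These groups act on the contractible space of real Cauchy--Riemann operators on $N$. The virtual spaces $H^0(\Sigma,N)_{+1}-H^1(\Sigma,N)_{+1}$, where the subscript denotes the invariant part, therefore define a virtual $\R$-bundle $\Ind$ of rank $d+r(1-g)$ on their classifying spaces. Cohomology is taken with coefficients in $\F$ unless stated otherwise.

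For $k>0$, the main theorem of Cr\'etois \cite{Cr1} gives the sign of the action of $f\in\RGL(N)$ on the orientations of $\det\Ind$, in terms of $Pin^\pm$ structures on $\R N$ and real $Spin$ structures on $\Sigma$. In other words, it computes $w_1(\Ind)\in H^1(B\RGL(N))$. In \cite{Cr2} he extended this to $\RAut(N)$ by means of real divisors. Georgieva \cite{Ge} and Georgieva--Zinger \cite{GZ} expressed the sign by characteristic classes for diffeomorphisms preserving a half of $\Sigma$ and each of its boundary circles. Okonek--Teleman \cite{OT} computed it on the real Picard group. All these results concern $w_1$. Our aim is to compute the total class $w(\Ind)$.

To state the result, we choose disjoint invariant circles $S_1,\dots,S_s$ cutting $\Sigma$ into two conjugate halves of genus $m$, so that $s+2m=g+1$. The first $k$ are the components of $\R\Sigma$, and $c_\Sigma$ acts freely on the others. We take $s=k$ if $\Sigma/c_\Sigma$ is orientable, and $m=0$ otherwise. In one half we choose simple closed curves $a_1,b_1,\dots,a_m,b_m$, disjoint except that $a_j$ meets $b_j$ transversally in one point. We fix points $p_i\in S_i$.

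A subscript $h$ denotes the Borel construction, so $\Sigma_h=\Sigma\times_{\Z/2}S^\infty$. Let $\gamma_i$ be the loop in $\Sigma_h$ given by $\{p_i\}\times\R P^1$ for $i\leq k$, and by $S_i/c_\Sigma$ for $i>k$. A family $\cN$ of real bundles on $\Sigma$, parametrized by $B$, defines an $\R$-bundle $\cN_h$ of rank $2r$ on $B\times\Sigma_h$. We write slant products as integrals. For a family $\cL$ of line bundles we define classes in $H^1(B)$ by
\[
t_i=\int_{\gamma_i}w_2(\cL_h),\qquad \alpha_j=\int_{a_j}w_2(\cL_h),\qquad \beta_j=\int_{b_j}w_2(\cL_h).
\]
We put $\delta_i=1$ if $i\leq k$ and the real part is non-orientable over $S_i$, and $\delta_i=0$ otherwise. Finally $|\delta|=\sum\delta_i$.

\begin{Theo}\label{main}
Let $(\Sigma,c_\Sigma)$ be any real curve and $N$ any real bundle on it.
\begin{enumerate}
\item[(a)] For a real line bundle $L$ of degree $d$, the ring $H^*(B\RGL(L))$ is $\F[t_i,\alpha_j,\beta_j]/(t_i^2+t_1^2,\alpha_j^2,\beta_j^2)$, and $w(\Ind)$ equals
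\[
W(L)=(1+t_1)^{d+|\delta|-2g}\prod_{i=1}^s(1+t_i)^{1-\delta_i}\prod_{j=1}^m(1+t_1^2+\alpha_j\beta_j).
\]
\item[(b)] The restriction map
\[
H^*(B\RGL(N))\longrightarrow\prod_{L_1\oplus\dots\oplus L_r\cong N}\ \bigotimes_{\ell=1}^rH^*(B\RGL(L_\ell))
\]
is injective, and $w(\Ind)$ is the unique class whose components are the $W(L_1)\otimes\dots\otimes W(L_r)$.
\item[(c)] A class in $H^*(B\RAut(N))$ is determined by its values on the families $\bigoplus_\ell\cO(D_\ell^+-D_\ell^-)$, where the $D_\ell^\pm$ are families of real effective divisors on a varying curve. On such a family,
\[
w(\Ind)=w(\mathcal H)^{-r}\prod_{\ell=1}^r w(J^+_\ell)\,w(J_\ell^-)^{-1}.
\]
Here $\mathcal H$ is the flat bundle with fibre $H^1(\Sigma;\R)_{+1}$, and $J_\ell^\pm$ is the bundle of real jets $H^0\big(\cO(D_\ell^+)|_{D_\ell^\pm}\big)_{+1}$.
\end{enumerate}
\end{Theo}

Parts (a) and (b) extend the theorem of \cite{Cr1} to all degrees. Part (c) does the same for the description by divisors in \cite{Cr2}.

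As pointed out in \cite{OT}, the usual index theorem for families does not compute these classes. One would like a Riemann--Roch formula giving $w(\Ind)$ from the characteristic classes of the family, with no reference to a splitting. Such a formula exists for a definite part of $w(\Ind)$. For a virtual $\R$-bundle $E$ of rank $n$, put
\[
\sigma_j(E)=w(E)^{-1}\sum_{i\geq0}\binom{n-i}{j}w_i(E).
\]
Thus $\sigma_1=n+s_1+s_2+\cdots$, where the $s_i$ are the Newton power sums in the Stiefel--Whitney roots. Let $c(\cN_p)$ be the total Chern class modulo $2$ of the restriction of $\cN$ to $B\times\{p\}$, and set
\[
v_i=c(\cN_p)^{-1}\int_{\gamma_i}w(\cN_h)\quad(i\leq s),\qquad
u_i=w(\R\cN_{p_i})^{-1}\int_{S_i}w(\R\cN)\quad(i\leq k).
\]

\begin{Theo}\label{RR}
For every family $\cN$ of real bundles on $\Sigma$,
\begin{equation}\label{rr1}
\sigma_1(\Ind\cN)=\sum_{i=1}^sv_i+\sum_{i=1}^ku_i .
\end{equation}
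If $\R\Sigma$ is empty, then moreover
\begin{equation}\label{rr2}
\sigma_2(\Ind\cN)=c(\cN_p)^{-1}\int_{\Sigma/c_\Sigma}w(\cN_h)+\sum_{i<j}v_iv_j+g\,v_1^2 .
\end{equation}
\end{Theo}

The degree one part of \eqref{rr1} is the sign of \cite{Cr1} (see Remark \ref{degone}). The whole formula expresses each odd Stiefel--Whitney class of the index in terms of the even ones and of the characteristic classes of $\cN$.

Our last theorem shows that no more is possible. Call a polynomial $P\in\F[w_1,w_2,\dots]$ \emph{cohomological} on a class of families of curves if $P(\Ind\cN)=P(\Ind\cN')$ whenever $\cN$ and $\cN'$ are real bundles on the same family in the class, with the same rank and the same integral equivariant Chern classes (see \S\ref{prelim}). Put $w^{[q]}=\sum_iw_{qi}$, and let $\cP_q$ be the subring generated by the homogeneous components of $w^{[q]}/w$. In particular $\cP_2=\F[s_1,s_3,s_5,\dots]$.

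\begin{Theo}\label{opt}
\begin{enumerate}
\item[(a)] If $k>0$, then $P$ is cohomological on the constant families $B\times\Sigma$ if and only if $P\in\cP_2$.
\item[(b)] If $k=0$, then $P$ is cohomological on the constant families if and only if it agrees with an element of $\cP_4$ on the index of every real bundle over such a family.
\item[(c)] If $k>0$, then $P$ is cohomological on all families of curves with fibre $(\Sigma,c_\Sigma)$ if and only if $P\in\F[w_1]$.
\end{enumerate}
\end{Theo}

For instance, on a fixed curve $w_2(\Ind)$ is determined by the Chern classes exactly when the curve has no real point. We do not determine the cohomological polynomials for varying curves without real points.

As an application, we compute the total Stiefel--Whitney class of the moduli spaces of stable real bundles (Corollary \ref{moduli}). Baird and Hu \cite{BH} had done this for rank two and fixed determinant on hyperelliptic curves.

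We use several known ideas. Following the index along elementary transformations is a method of \cite{Cr1,Cr2}, and the formula for $W(L)$ is a real counterpart of Mattuck's formula for the Chern classes of Picard bundles \cite{Ma}. The approximation by Quot schemes and their decomposition come from Bifet, Ghione and Letizia \cite{BGL}. Playing such a decomposition against Smith theory goes back to Frankel \cite{Fr} and Duistermaat \cite{Du}. On the sphere, for families trivialized at a real point, \eqref{rr1} amounts to the classical description of the cohomology suspension for $\Omega(U/O)\simeq\Z\times BO$. The Betti numbers of $B\RGL(N)$ were computed in \cite{Ba,LS}, and its cohomology ring is studied for separating curves in \cite{DN}; we do not use these results.

Section \ref{prelim} collects preliminaries. Section \ref{line} treats line bundles, and Section \ref{split} proves the splitting principle, which completes the proof of Theorem \ref{main}. Section \ref{char} contains the proofs of Theorems \ref{RR} and \ref{opt}, followed by the applications.

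\section{Families of real bundles}\label{prelim}

Real bundles on $\Sigma$ are classified by their rank, their degree and the numbers $\delta_i$, subject only to $d\equiv|\delta|\bmod2$ \cite[Propositions 4.1 and 4.2]{BHH}.

A \emph{family of type $N$} over $B$ is a bundle $C\to B$ with fibre $(\Sigma,c_\Sigma)$, together with a real bundle $\cN$ on $C$ that is fibrewise isomorphic to $N$. Such families are classified by $B\RAut(N)$. Those with constant curve $C=B\times\Sigma$ are classified by $B\RGL(N)$. A family is \emph{split} if $\cN$ is a direct sum of real line bundles. By Thom's theorem \cite{Th}, every mod $2$ homology class is the image of the fundamental class of a closed manifold. Identities between characteristic classes can therefore be tested on smooth families over closed connected manifolds. Bases such as $\R P^\infty$ are understood through their finite-dimensional approximations.

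The class $\Ind\cN\in KO(B)$ can be computed with any family of real complex structures and real Cauchy--Riemann operators. It is additive under direct sums. For an $\R$-bundle $E$ on $B$ and a family $D$ of real effective divisors, we have
\begin{equation}\label{elem}
\Ind(E\otimes\cN)=E\otimes\Ind\cN,\qquad
\Ind\cN(D)=\Ind\cN+H^0\big(\cN(D)|_D\big)_{+1}.
\end{equation}
The second identity comes from the sequence $0\to\cN\to\cN(D)\to\cN(D)|_D\to0$. We regard $E$ also as the real bundle $E\otimes\C$ on $C$.

We recall the properties of Kahn's equivariant Chern classes $c_j(\cN)\in H^{2j}(C_h;\Z(j))$ \cite{Ka}. They satisfy the Whitney formula and the usual splitting principle on the total space $C$. The class $c_1$ is an isomorphism from the group of real line bundles onto $H^2(C_h;\Z(1))$. Let $\rho$ be the generator of $H^1(\R P^\infty)$. For a line bundle,
\[
w(\cL_h)=1+\rho+x(\cL),\qquad x(\cL)=c_1(\cL)\bmod2,
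\]
and on the fixed set $x(\cL)=w_1(\R\cL)^2+\rho\,w_1(\R\cL)$. This has two consequences.
\begin{itemize}
\item The classes $t_i,\alpha_j,\beta_j$ are additive under tensor products, and $t_i=w_1(\R\cL_{p_i})$ for $i\leq k$.
\item The rank and the classes $c_j(\cN)$ determine $\det\cN$, $w(\cN_h)$ and $w(\R\cN)$.
\end{itemize}

\section{Study of line bundles}\label{line}

In this section $L$ is a real line bundle of degree $d$. We construct one family that detects the cohomology of $B\RGL(L)$, and we compute its index.

\subsection{A family of moving divisors}

The following lemma is in \cite{Cr1} when $k>0$.

\begin{Lemma}\label{gauge}
The space $B\RGL(L)$ is homotopy equivalent to $\R P^\infty\times(S^1)^g$.
\end{Lemma}

\begin{proof}
The group $\RGL(L)$ consists of the equivariant maps $f:\Sigma\to\C^*$. The exponential identifies its identity component with the vector space of equivariant maps $\Sigma\to\C$. This component is thus contractible and does not contain $-1$.

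Winding numbers give a morphism $\pi_0\RGL(L)\to H^1(\Sigma;\Z)_{-1}\cong\Z^g$. Its image has finite index, as one sees from the products $f\cdot\overline{f\circ c_\Sigma}$ with $f$ not necessarily equivariant. If $f=e^\psi$ is in the kernel, then $\psi-\overline{\psi\circ c_\Sigma}=2i\pi n$ for some integer $n$, and $\psi-i\pi n$ is equivariant. So the kernel is $\{\pm1\}$, and $\pi_0\RGL(L)\cong\Z/2\times\Z^g$.
\end{proof}

Consider the torus of dimension $g+1$
\[
T=\prod_{i=1}^s(S_i/c_\Sigma)\times\prod_{j=1}^m(a_j\times b_j).
\]
Let $\xi_i,\xi_{a_j},\xi_{b_j}\in H^1(T)$ be the generators coming from the factors. Each factor parametrizes a real divisor: a real point for the first $k$ factors, and a pair of conjugate points for the others. Call these divisors $D_1,\dots,D_{g+1}$, in the order $S_1,\dots,S_s,a_1,b_1,\dots,a_m,b_m$, and let $D$ be their sum. Its degree is $2s-k+4m$.

Choose a real holomorphic line bundle $L_0$ of degree $d-\deg D$ with $w_1(\R L_0)[S_i]=1-\delta_i$ for $i\leq k$. Let $\lambda$ be the tautological $\R$-line bundle on $\R P^\infty$, and put $t=w_1(\lambda)$. Then
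\[
\cL=\lambda\otimes L_0(D)
\]
is a family of type $L$ over $\R P^\infty\times T$.

\begin{Lemma}\label{detect}
On this family, $t_i=t+\xi_i$, $\alpha_j=\xi_{b_j}$ and $\beta_j=\xi_{a_j}$. The map $H^*(B\RGL(L))\to H^*(\R P^\infty\times T)$ is injective, and its source has the presentation given in Theorem \ref{main}(a).
\end{Lemma}

\begin{proof}
We add the contributions of the tensor factors. The bundle $L_0$ contributes nothing. Since $x(\lambda)=t^2+\rho t$, the bundle $\lambda$ contributes $t$ to each $t_i$ and $0$ to $\alpha_j$ and $\beta_j$.

For $\cO(D_\nu)$ we count the zeros of the canonical section. A real point moving around $S_i$ passes once through $p_i$ and misses all the other loops. It contributes $\xi_i$ to $t_i$ and nothing else. A conjugate pair traces a loop in the interior of $\Sigma/c_\Sigma$. Its contribution along an interior loop is given by the intersection number of the two loops, and it contributes nothing to $t_1,\dots,t_k$. For $i>k$ the loop $S_i/c_\Sigma$ is one-sided, so it has self-intersection $1$. The only other nonzero intersection numbers are $a_j\cdot b_j=1$. This gives the stated values.

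By Lemma \ref{gauge}, $H^*(B\RGL(L))$ is a polynomial ring on one generator tensored with an exterior algebra on $g$ generators, all of degree one. The $g+1$ classes $t_i,\alpha_j,\beta_j$ have independent images, so they form a basis of $H^1$. The hyperplane of elements of square zero must then be spanned by the $t_i+t_1$, $\alpha_j$ and $\beta_j$. This gives the presentation. These $g$ classes map to independent elements of $H^1(T)$, and $t_1$ maps to a polynomial generator over $H^*(T)$. Hence the map is injective.
\end{proof}

\subsection{Computation of the index}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{detect}, it suffices to compute on the family $\cL$. By \eqref{elem},
\[
\Ind\cL=\lambda\otimes\Big(\R^{\chi_0}+\sum_\nu E_\nu\Big),\qquad
E_\nu=H^0\big(L_0(D_1+\dots+D_\nu)|_{D_\nu}\big)_{+1},
\]
where $\chi_0=d+1-g-2s+k-4m$. The divisors are pairwise disjoint, except for those moving on $a_j$ and $b_j$. Also $\cO(D_\nu)|_{D_\nu}=T\Sigma|_{D_\nu}$. There are four cases.
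\begin{itemize}
\item For $i\leq k$, the bundle $E_i$ is pulled back from $\R L_0\otimes TS_i$ on $S_i$. Hence $w(\lambda\otimes E_i)=1+t+(1-\delta_i)\xi_i=(1+t)^{\delta_i}(1+t_i)^{1-\delta_i}$.
\item For $k<i\leq s$, the bundle $E_i$ is pulled back from the plane bundle $(L_0\otimes T\Sigma)/c_\Sigma$ on $S_i/c_\Sigma$. Its monodromy is antilinear, so it is non-orientable. Hence $w(\lambda\otimes E_i)=(1+t)(1+t_i)$.
\item For the factor $a_j$, the bundle $E_\nu$ is pulled back from a complex line bundle on a circle. Hence $w(\lambda\otimes E_\nu)=(1+t)^2$.
\item For the factor $b_j$, the bundle $E_\nu$ is pulled back from the complex line bundle on $a_j\times b_j$ whose fibre at $(y,z)$ is $(L_0\otimes T\Sigma\otimes\cO(y))_z$. The canonical section of the last factor has a single zero, which is transverse. So the degree is $\pm1$, and $w(\lambda\otimes E_\nu)=1+t^2+\alpha_j\beta_j$.
\end{itemize}
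In the product of all these classes with $(1+t)^{\chi_0}$, the exponent of $1+t$ is
\[
\chi_0+|\delta|+(s-k)+2m=d+|\delta|-2g.
\]
This number is even and $t^2=t_1^2$, so the product is $W(L)$.
\end{proof}

\section{Study of bundles of arbitrary rank}\label{split}

The rest of Theorem \ref{main} will follow from the next statement.

\begin{Proposition}[Splitting principle]\label{splitting}
Let $\Gamma$ be $\RGL(N)$ or $\RAut(N)$. A class in $H^*(B\Gamma)$ that vanishes on all split families with structure group $\Gamma$ is zero.
\end{Proposition}

Pulling back to a flag bundle does not prove this, because the flag bundle lies over $C$ and not over $B$. Instead we map $B$ to a real Quot scheme, on which a finite group acts with split fixed points.

\subsection{Real Quot schemes}

Let $X$ be a smooth quasi-projective variety over $\R$. Let $\mathcal C\to X$ be a smooth projective family of geometrically connected curves, and $V$ a line bundle on $\mathcal C$. Let $Q\to X$ be the relative Quot scheme of subsheaves $\mathcal E\subset V^{\oplus r}$ of a fixed finite colength in the fibres. It is projective over $X$. It is also smooth over $X$, since $\mathrm{Ext}^1(\mathcal E,V^{\oplus r}/\mathcal E)=0$ on a curve. The universal subsheaf is locally free of rank $r$.

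The group $A=\{\pm1\}^r$ acts on $V^{\oplus r}$, hence on $Q$ and on the universal subsheaf. The fixed points are the direct sums $\bigoplus\mathcal E_\ell$ with $\mathcal E_\ell\subset V$.

We use the following theorem of Borel \cite[\S\S3.1 and 3.10]{AP}. Let $A$ act smoothly on a manifold $Z$ with $\dim H^*(Z)<\infty$. Then $\dim H^*(Z^A)\leq\dim H^*(Z)$. If equality holds, then $H_A^*(Z)\to H^*(Z)$ is surjective and $H^*_A(Z)\to H_A^*(Z^A)$ is injective.

\begin{Lemma}\label{formal}
For every $A$-invariant union $Z$ of components of $\R Q$, the restriction $H_A^*(Z)\to H_A^*(Z^A)$ is injective.
\end{Lemma}

\begin{proof}
It suffices to treat $Z=\R Q$. This is a semialgebraic manifold, so its total Betti number is finite.

Let $\mathbb G_m$ act on $V^{\oplus r}$ with distinct weights, ordered so that the limit at $0$ of $\mathcal E$ is the graded sheaf of the filtration $\mathcal E\cap V^{\oplus\ell}$. The fixed locus is again $Q^A$. It is the disjoint union of the varieties $F_\nu$, where $\nu=(\nu_1,\dots,\nu_r)$ records the colengths of the $\mathcal E_\ell$. By Bia{\l}ynicki-Birula's theorem \cite{BB}, the points with limit in $F_\nu$ form a smooth locally closed subvariety $Q_\nu$. It is defined over $\R$, and the action extends to a morphism $\mathbb A^1\times Q_\nu\to Q_\nu$. The action of $[0,1]$ thus retracts $\R Q_\nu$ onto $\R F_\nu$.

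On $Q_\nu$, the number $\nu_1+\dots+\nu_\ell$ is the length of the image of $V^{\oplus\ell}$ in $V^{\oplus r}/\mathcal E$. This length is lower semicontinuous on $Q$. We can therefore order the strata so that the union of each initial segment is open. Adding one stratum at a time, the Thom--Gysin sequences give
\[
\dim H^*(\R Q)\leq\sum_\nu\dim H^*(\R F_\nu)=\dim H^*\big((\R Q)^A\big).
\]
So equality holds in Borel's theorem.
\end{proof}

\subsection{Reduction to the Quot schemes}

\begin{Lemma}\label{positive}
Let $C\to B$ be a family of real curves over a closed manifold. There is a map of closed manifolds $B'\to B$, injective in cohomology, such that the pulled-back family carries a real line bundle of positive degree on the fibres. If the curve is constant or $g\neq1$, one can take $B'=B$.
\end{Lemma}

\begin{proof}
For a constant curve, use a pair of conjugate points. For $g\neq1$, use the vertical tangent bundle or its dual.

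Let $g=1$, and choose fibrewise real complex structures. For $e$ even, let $P^e\to B$ be the bundle of isomorphism classes of real holomorphic line bundles of degree $e$ with orientable real part. These line bundles all have the same topological type. Each fibre of $P^e$ is thus a single component of the real Picard group, and so is a circle. Squaring gives a double cover $P^2\to P^4$ which is non-trivial over each fibre of $P^4\to B$. By the Leray--Hirsch theorem, $H^*(B)\to H^*(P^4)$ is injective.

Take $B'=P^4$. Poincar\'e bundles exist locally on $B'$. After a choice of metrics, their transition isomorphisms are defined up to sign. Their squares therefore glue to a real line bundle of degree $8$.
\end{proof}

\begin{Lemma}\label{factor}
Let $(C,\cN)$ be a family over a closed connected manifold $B$, and suppose that $C$ carries a real line bundle of positive degree. Then $(C,\cN)$ is pulled back from the universal subsheaf by a map $B\to\R Q$, for some $Q$ as above. If the curve is constant, one can take $X$ to be a point.
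\end{Lemma}

\begin{proof}
Choose smooth families of real complex structures, and of real holomorphic structures on $\cN$ and on the given line bundle. Let $V_0$ be a power of the latter, of degree $e>2g$. Its real holomorphic sections form an $\R$-bundle on $B$, which we write as a quotient of a trivial bundle $\R^{M+1}$. This embeds the fibres $C_b$ in $\mathbb P^M$.

Hence $(C,V_0)$ is pulled back from the universal curve and $\cO(1)$ by a map $B\to\R X$. Here $X$ is the open part of the Hilbert scheme of $\mathbb P^M$ formed by the smooth connected curves of genus $g$ and degree $e$. It is smooth, because $H^1(\cO(1))=0$ forces the vanishing of $H^1$ of the normal bundle. If the curve is constant, we choose the complex structure and $V_0$ constant and take $X$ to be a point.

Fix $q$ with $2q>\dim B$. By compactness, there is a power $V$ of $V_0$ such that $H^1(C_b,\cN^*\otimes V(-D))=0$ for all $b$ and all effective divisors $D$ of degree at most $2q$. The real holomorphic maps $\cN_b\to V_b^{\oplus r}$ then form an $\R$-bundle on $B$. Evaluation at $q$ distinct pairs of conjugate points maps each fibre of this bundle onto the space of $q$-tuples of complex $r\times r$ matrices.

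A map which is not injective as a map of sheaves evaluates to $q$ singular matrices. Locally over $B$, such maps therefore lie in a finite union of submanifolds of codimension at least $2q$. A generic section avoids them. It realizes the $\cN_b$ as a continuous family of subsheaves of $V_b^{\oplus r}$ of constant finite colength, which is the required map to $\R Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{splitting}]
Let $y$ vanish on split families. We must show that it vanishes on any family over a closed connected manifold $B$. By Lemmas \ref{positive} and \ref{factor}, we may assume that this family is pulled back from $\R Q$, with $X$ a point if $\Gamma=\RGL(N)$. Let $Z\subset\R Q$ be the union of the components on which the universal subsheaf has type $N$.

The universal subsheaf is $A$-equivariant, and $A$ acts trivially on the curves. It thus defines a family with structure group $\Gamma$ over $Z\times_AEA$. Over $Z^A\times BA$ this family is $\bigoplus_\ell\mathcal E_\ell\otimes\lambda_\ell$, where $\lambda_\ell$ is the $\R$-line bundle given by the $\ell$-th character of $A$. It is split, so the value of $y$ in $H_A^*(Z^A)$ is zero. By Lemma \ref{formal}, its value in $H_A^*(Z)$ is zero. Hence $y$ vanishes on $Z$, and so on $B$.
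\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
A split family with constant curve over a connected base is pulled back from one of the spaces $\prod_\ell B\RGL(L_\ell)$. So (b) follows from Proposition \ref{splitting}, part (a) and the Whitney formula.

For (c), Proposition \ref{splitting} shows that a class is determined by its values on split families $\bigoplus\cL_\ell$ over closed manifolds. By Lemma \ref{positive}, we may assume that there is a real line bundle $V$ of positive degree. For $n$ large, the real holomorphic sections of $V^n$ and of $\cL_\ell\otimes V^n$ form $\R$-bundles of rank greater than $\dim B$. These have nowhere vanishing sections, whose divisors give $\cL_\ell\cong\cO(D_\ell^+-D_\ell^-)$. By \eqref{elem},
\[
\Ind\cO(D_\ell^+-D_\ell^-)=\Ind\cO+J_\ell^+-J_\ell^-.
\]
Finally $\Ind\cO=\R-\mathcal H$, because $H^1(C_b;\R)\to H^1(C_b,\cO)$ is an equivariant isomorphism of $\R$-vector spaces.
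\end{proof}

\section{The index and the characteristic classes of the bundle}\label{char}

\subsection{Riemann--Roch formulas}

For a virtual $\R$-bundle $E$ of rank $n$, we have
\[
\sum_j\sigma_j(E)\varepsilon^j=w(E)^{-1}\sum_iw_i(E)(1+\varepsilon)^{n-i}.
\]
By the Whitney formula this series is multiplicative in $E$. For an $\R$-line bundle with $w_1=t$ it equals $1+\varepsilon/(1+t)$. In particular $\sigma_1$ is additive, and
\begin{equation}\label{sum2}
\sigma_2(E+E')=\sigma_2(E)+\sigma_2(E')+\sigma_1(E)\sigma_1(E').
\end{equation}
Let $\partial$ be the derivation that multiplies a homogeneous class by its degree. Then $\sigma_1=n+\partial w/w$.

\begin{proof}[Proof of Theorem \ref{RR}]
By Proposition \ref{splitting}, we may assume that $\cN$ is split.

A total Stiefel--Whitney class on $B\times S^1$ has the form $w'(1+\theta f)$, where $w'$ and $f$ come from $B$ and $\theta$ generates $H^1(S^1)$. Since $\theta^2=0$, the term $f$ is additive under direct sums. So the $v_i$ and $u_i$ are additive, and it suffices to prove \eqref{rr1} for a line bundle $\cL$.

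Put $y_i=(1+t_i)^{-1}$. By Lemma \ref{detect}, $c(\cL_p)=1+t_i^2$ for every $i$. Since $\int_{\gamma_i}\rho=1$, we find $v_i=y_i$ and $u_i=\delta_iy_i$. In the formula for $W(L)$, the first factor and the last product have only terms of even degree, so they are killed by $\partial$. Therefore
\[
\sigma_1(\Ind\cL)=d+1-g+\sum_{i=1}^s(1-\delta_i)(1+y_i).
\]
As $d+1-g\equiv|\delta|+s\bmod2$, this equals $\sum_i(1-\delta_i)y_i$, which proves \eqref{rr1}.

Now let $k=0$, so that $m=0$ and $s=g+1$. Put $Y=\Sigma/c_\Sigma$, and let $z$ be the first term on the right of \eqref{rr2}. The basis $(\theta_i)$ of $H^1(Y)$ dual to $(\gamma_i)$ satisfies $\theta_i^2=\omega$ and $\theta_i\theta_j=0$ for $i\neq j$, where $\omega$ generates $H^2(Y)$. The class
\[
w(\cN_h)/c(\cN_p)=1+\sum_iv_i\theta_i+z\,\omega
\]
is multiplicative in $\cN$. For a direct sum, with the obvious notation, $z$ is therefore replaced by $z+z'+\sum_iv_iv_i'$. The failure of additivity of the right side of \eqref{rr2} is then
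\[
\sum_iv_iv_i'+\sum_{i\neq j}v_iv_j'=\Big(\sum_iv_i\Big)\Big(\sum_jv_j'\Big).
\]
By \eqref{rr1} and \eqref{sum2}, the left side fails to be additive by the same amount. So we are again reduced to a line bundle.

An equivariant section has $d/2$ zeros on $Y$ modulo $2$, so $z=(d/2)y_1^2$. By Theorem \ref{main}(a),
\[
\sum_j\sigma_j(\Ind\cL)\varepsilon^j=(1+y_1\varepsilon)^{d-2g}\prod_{i=1}^s(1+y_i\varepsilon).
\]
The coefficient of $\varepsilon^2$ is $(d/2-g)y_1^2+\sum_{i<j}y_iy_j$, which proves \eqref{rr2}.
\end{proof}

\begin{Remark}\label{degone}
The degree one part of \eqref{rr1} reads
\[
w_1(\Ind\cN)=\sum_{i=1}^k\int_{S_i}w_2(\R\cN)+\sum_{i=1}^s(1-\delta_i)\,t_i(\det\cN).
\]
Evaluate it on the loop defined by $f\in\RGL(N)$. The first sum counts the circles over which $f$ exchanges the two $Pin^\pm$ structures. The second depends only on $\det f$. These are the two factors of the sign in \cite{Cr1}, written as in \cite[Theorem 1.1]{GZ}.
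\end{Remark}

\subsection{Optimality}

In this subsection we write $P(w)$ for the value of $P$ on a total class $w$. We assume that $P$ involves only $w_1,\dots,w_n$, and we fix $l$ with $2^l>n$.

\begin{Lemma}\label{translate}
Let $P$ be cohomological on a class of families containing $C\to B$. Let $\cN_1$ and $\cN_2$ be real bundles on $C$ with the same rank and the same equivariant Chern classes, and put $\tau=w(\Ind\cN_1-\Ind\cN_2)$. Then $P(\tau\,w(\Ind\cN))=P(w(\Ind\cN))$ for every real bundle $\cN$ on $C$.
\end{Lemma}

\begin{proof}
Compare $\cN\oplus\cN_1\oplus\cN_2^{\oplus(2^l-1)}$ with $\cN\oplus\cN_2^{\oplus2^l}$, and note that $w(\Ind\cN_2)^{2^l}$ equals $1$ up to degree $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(a) and (b)]
Put $q=2$ if $k>0$ and $q=4$ if $k=0$.

We first show that the elements of $\cP_q$ are cohomological. By \S\ref{prelim}, the rank $\chi$ of the index and the right sides in Theorem \ref{RR} depend only on the rank and the equivariant Chern classes of $\cN$. We have $w^{[2]}/w=1+\chi+\sigma_1$, which settles the case $q=2$. The functions $i\mapsto\binom{\chi-i}{j}\bmod2$, for $0\leq j\leq3$, form a basis of the $4$-periodic functions $\Z\to\F$. Hence $w^{[4]}/w$ is a linear combination of $1,\sigma_1,\sigma_2,\sigma_3$, with coefficients depending only on $\chi$. Since $\binom{a}{3}\equiv a\binom a2\bmod2$, we have $\sigma_3w=(\chi+\partial)(\sigma_2w)$, that is, $\sigma_3=\sigma_1\sigma_2+\partial\sigma_2$. This settles the case $q=4$.

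Conversely, let $P$ be cohomological. Let $D$ be a real point if $k>0$, and a pair of conjugate points if $k=0$, so that $\deg(2D)=q$. For an $\R$-line bundle $\lambda$ on the base, consider
\[
\cN_1=(\lambda\otimes\cO(2D))\oplus\cO,\qquad\cN_2=\lambda\oplus\cO(2D).
\]
They have the same $c_1$. Also $c_2(\cN_1)=0$, and $c_2(\cN_2)=2c_1(\lambda)c_1(\cO(D))=0$ because $\lambda^2$ is trivial. By \eqref{elem}, their indices differ by $q(\lambda-1)$.

Let $\cN$ be any family over $B$, and put $w=w(\Ind\cN)$. Over $B\times(\R P^\infty)^n$, apply Lemma \ref{translate} to the sum of the $n$ pairs given by the tautological bundles. We obtain
\[
P\Big(w\prod_{\ell=1}^n(1+x_\ell)^q\Big)=P(w)\quad\text{in }H^*(B)[x_1,\dots,x_n].
\]
The component of degree $qj$ of the product is the $q$-th power of the $j$-th elementary symmetric function of the $x_\ell$. These powers are algebraically independent over $H^*(B)$. We may therefore replace them by the corresponding components of $1/w^{[q]}$. This gives $P(w)=P(w/w^{[q]})$, and the right side is the value of an element of $\cP_q$. This proves (b).

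If $k>0$, let $E$ be any $\R$-bundle on $B$, and choose $E'$ with $E\oplus E'$ trivial. The index of $E(p_1)\oplus E'$ is $E$ up to a trivial summand. So the identity $P(w)=P(w/w^{[2]})$ holds universally, and $P\in\cP_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(c)]
For a family over a circle, \cite[Proposition 1.2]{Cr2} states that
\[
w_1(\Ind\cN)=w_1(\Ind\det\cN)+(r-1)\,w_1(\Ind\cO)+\int_{\R C}w_2(\R\cN).
\]
There the last term appears as the signature of the monodromy on the $Pin^+$ structures, and $w_2$ is the obstruction to a $Pin^+$ structure on each component of $\R C$. By \S\ref{prelim}, it follows that $w_1$ is cohomological.

For the converse we construct a family of curves. The surface $\Sigma/c_\Sigma$ is a sphere with holes and with handles or cross-caps. Placing these along an equator, we obtain a reflection which reverses a boundary circle. Its orientation-preserving lift $\varphi$ to $\Sigma$ is an involution commuting with $c_\Sigma$. It fixes a real point $p$, where its derivative is $-1$.

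Let $C=(S^\infty\times\Sigma)/(-1,\varphi)$, a family over $\R P^\infty$, and let $\mu$ be the tautological bundle on the base. The point $p$ gives a real section with normal bundle $\mu\otimes\C$. The bundle $\cO(p)$ is trivial away from this section, and $\cO(p)\otimes\mu^{-1}$ is trivial near it. Hence $\eta=c_1(\cO(p))$ satisfies $\eta^2=\eta\,c_1(\mu)$.

Pull this family back to a product with further factors. For an $\R$-line bundle $\lambda$ on the base, put $E_\lambda=\lambda\oplus(\lambda\otimes\mu)$, and put $E_1=\R\oplus\mu$. Since $2c_1(\lambda)=2c_1(\mu)=0$, the total equivariant Chern classes satisfy
\[
c(E_\lambda(p))=c(E_\lambda)+\eta\big(2+2c_1(\lambda)+c_1(\mu)\big)+\eta^2=c(E_\lambda)+2\eta .
\]
Hence the bundles
\[
\cN_1=E_\lambda(p)\oplus E_1,\qquad\cN_2=E_\lambda\oplus E_1(p)
\]
both have total Chern class $c(E_\lambda)c(E_1)+2\eta$. By \eqref{elem}, their indices differ by $(E_\lambda-E_1)\otimes\mu=E_\lambda-E_1$.

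Let $E$ be any $\R$-bundle on the base. Enlarging $l$ if necessary, choose $E'$ so that $(E\otimes\mu)\oplus E'$ is trivial of rank $2^l$. The index of $(E\otimes\mu)(p)\oplus E'$ is $E+2^l\Ind\cO$, whose Stiefel--Whitney classes agree with those of $E$ up to degree $n$.

Now let $P$ be cohomological. Take $E$ and $\lambda$ to be tautological bundles on a large Grassmannian and on a second $\R P^\infty$. With $x=w_1(\lambda)$ and $\kappa=w_1(\mu)$, Lemma \ref{translate} gives the polynomial identity
\[
P\Big(w\,\frac{(1+x)(1+x+\kappa)}{1+\kappa}\Big)=P(w)
\]
in the indeterminates $w_i$, $x$ and $\kappa$. Replace $w$ by $(1+\kappa)w$ and put $x'=x+\kappa$. This yields
\[
P\big(w(1+x)(1+x')\big)=P\big(w(1+x+x')\big).
\]
By induction, $P\big(\prod_{\ell=1}^n(1+x_\ell)\big)=P(1+x_1+\dots+x_n)$. Hence $P$ is a polynomial in $w_1$.
\end{proof}

\subsection{The index bundle over moduli spaces}

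In this last subsection $k>0$, and we fix a real complex structure on $\Sigma$.

On a component of the real Picard group, take the Poincar\'e bundle trivialized at $p_1$, so that $t_1=0$. Theorem \ref{main}(a) gives
\[
w(\Ind)=\prod_{i=2}^s(1+t_i)^{1-\delta_i}\prod_{j=1}^m(1+\alpha_j\beta_j).
\]
This extends the computations of $w_1$ on the Picard group in \cite{Cr1,OT}.

In higher rank, suppose that $g\geq2$ and that $r$ and $d$ are coprime. Let $M$ be the moduli space of stable real holomorphic bundles of topological type $N$, with or without fixed determinant. It is a closed manifold \cite{BHH,LS}. The scalars act on the lines $\det\R\cN_{p_1}$ and $\det\Ind\cN$ with the coprime weights $r$ and $d+r(1-g)$. Twisting by a suitable product of powers of these lines, we obtain a universal real bundle $\cU$ on $M\times\Sigma$.

\begin{Corollary}\label{moduli}
We have $w(TM)=w(\Lambda^2\R\cU_{p_1})^{2g-2}$. In particular, all the odd Stiefel--Whitney classes of $M$ vanish, and
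\[
w_2(M)=(g-1)(r-1)\,w_1(\R\cU_{p_1})^2 .
\]
So $M$ is spin whenever $g$ or $r$ is odd.
\end{Corollary}

\begin{proof}
Up to trivial summands, $TM=-\Ind\End\cU$. It is enough to show that every family $\cN$ on $\Sigma$ satisfies
\[
w(\Ind\End\cN)=w(\Lambda^2\R\cN_{p_1})^{2-2g}.
\]
By Proposition \ref{splitting}, we may take $\cN=\bigoplus\cL_\ell$. Then $\End\cN$ is the sum of $\cO^{\oplus r}$ and of the bundles $\cL\oplus\cL^{-1}$, where $\cL=\cL_\ell\otimes\cL_{\ell'}^{-1}$ and $\ell<\ell'$.

The families $\cL$ and $\cL^{-1}$ have opposite degrees and the same $t_i,\alpha_j,\beta_j,\delta_i$. By Theorem \ref{main}(a),
\[
w\big(\Ind(\cL\oplus\cL^{-1})\big)=(1+t_1^2)^{(|\delta|-2g)+(s-|\delta|)+2m}=(1+t_1)^{2-2g}.
\]
Here $t_1=t_1(\cL_\ell)+t_1(\cL_{\ell'})$. As $\ell<\ell'$ vary, these classes are the Stiefel--Whitney roots of $\Lambda^2\R\cN_{p_1}$, which proves the formula. The value of $w_2$ follows from $w_1(\Lambda^2E)=(r-1)w_1(E)$ for $E$ of rank $r$.
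\end{proof}

\end{document}
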